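\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Exact Gauges of Self-Affine Sets and Dilution of Densities
\footnotetext{Math Subject Classifications. 28A78, 28A80, 34C10.}
\footnotetext{Keywords. Self-affine sets, Bedford--McMullen carpets, Hausdorff measure, gauge function, upper density.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K=K(B,\D)$ be the self-affine set determined by an expanding matrix $B$ and a finite digit set $\D\subset\R^n$, and assume the open set condition. We show that if the equally weighted self-affine measure has smaller dimension than $K$, then, for every gauge function $\varphi$, the Hausdorff measure $\HH^\varphi$ is either zero or not $\sigma$-finite on $K$. In particular, a Bedford--McMullen carpet has an exact gauge, even in the $\sigma$-finite sense, only if its fibres are uniform. For the other carpets, we relate the passage from zero to infinite measure to the oscillation of a second order differential equation. This gives the critical constant in the family of gauges studied by Peres in 1994, together with all its iterated logarithmic corrections.
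\end{abstract}

\section{Introduction}

Let $B$ be a real $n\times n$ matrix whose eigenvalues all have modulus greater than one, and let $\D\subset\R^n$ be a finite set with $N:=\card(\D)\ge2$. Put $f_d(x)=B^{-1}(x+d)$. The \emph{self-affine set} $K=K(B,\D)$ is the non-empty compact solution of $K=\bigcup_{d\in\D}f_d(K)$. It is the image of $\Sigma=\D^{\mathbb N}$ under the map
$$\pi(x)=\sum_{i=1}^\infty B^{-i}x_i .$$
The pair $(B,\D)$ satisfies the \emph{open set condition} (OSC) if, for some non-empty bounded open set $O$, the sets $f_d(O)$ are disjoint subsets of $O$. We write $\omega$ for the image under $\pi$ of the Bernoulli measure with equal weights, and
$$\dim\omega=\operatorname*{ess\,inf}_{x}\ \limsup_{r\to0}\frac{\log\omega(\{y:\|y-x\|\le r\})}{\log r},$$
the essential infimum being taken with respect to $\omega$. By \cite{Fe}, this is also the Hausdorff dimension of $\omega$.

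Fu and Gabardo computed the measure of $K$ from the counting measures
\begin{equation}\label{e-mu}
\mu_q=\sum_{w\in\D^q}\delta_{\ell_w},\qquad \ell_w=B^{q-1}w_1+\dots+Bw_{q-1}+w_q .
\end{equation}

\begin{theorem}[\cite{FG}]\label{t-FG}
Suppose that $0\in\D$, that $B$ is a similarity and that $N\le|\det B|$. Let $s$ be the similarity dimension and let $\mu=\lim_q\mu_q$. Then $\HH^s(K)$ is the reciprocal of the upper $s$-density
$$\lim_{r\to\infty}\ \sup\Big\{\frac{\mu(U)}{(\diam U)^s}:\ U\text{ compact and convex},\ \diam U\ge r\Big\}.$$
\end{theorem}

Their work rests on a dichotomy. Under the OSC, the measures $\mu_q$ are uniformly bounded on unit balls. Without it, a coincidence between two expansions can be repeated in many disjoint blocks of digits, which drives the density to infinity and the measure to zero. Theorem \ref{t-FG} was extended to general expanding matrices in \cite{FGQ}, with a pseudo norm adapted to $B$ in place of the Euclidean norm.

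For the Euclidean norm, powers of the diameter are often too crude. A \emph{gauge} is a continuous non-decreasing function $\varphi$ with $\varphi(0)=0$ and $\varphi(r)>0$ for $r>0$. Only its values near $0$ matter. We call $\varphi$ \emph{exact} for $K$ if the Hausdorff measure $\HH^\varphi$ is positive and $\sigma$-finite on $K$.

The basic examples are the \emph{Bedford--McMullen carpets}, for which
$$B=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad \D\subset\{0,\dots,a-1\}\times\{0,\dots,b-1\},$$
with integers $a>b\ge2$. Let $J$ be the set of rows which contain a digit, and let $z_j$ be the number of digits in the row $j\in J$. Bedford \cite{Be} and McMullen \cite{Mc} proved that
$$\gamma:=\dim_HK=\log_b\sum_{j\in J}z_j^\alpha,\qquad\text{where }\alpha=\frac{\log b}{\log a}.$$
The carpet has \emph{uniform fibres} if all the $z_j$ are equal, and then $0<\HH^\gamma(K)<\infty$ \cite{Mc}. The remaining case was studied by Peres.

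\begin{theorem}[\cite{P}]\label{t-Peres}
Let $K$ be a carpet with non-uniform fibres and let
\begin{equation}\label{e-Peres}
\varphi_c(r)=r^\gamma\exp\Big(-c\,\frac{|\log r|}{(\log|\log r|)^2}\Big).
\end{equation}
Then $\HH^{\varphi_c}(K)=\infty$ if $c>0$ is small enough. The measure vanishes if the exponent $2$ is replaced by a smaller number.
\end{theorem}

See \cite{PS} and \cite{QW} for related results on other sets. A positive and finite measure can be ruled out by an argument going back to Lalley and Gatzouras \cite{LG} (see also \cite{P}). The pieces of $K$ of a given generation are translates of each other, so such a measure would have to be a multiple of $\omega$, whose dimension is too small. This argument does not apply to infinite $\sigma$-finite measures. To the best of our knowledge, the following has remained open since \cite{P}.

\medskip
{\bf Question.} Does a carpet with non-uniform fibres have an exact gauge? At which gauges does its measure pass from zero to infinity?
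\medskip

We answer the first part for a much wider class of sets. No doubling or other regularity is required of the gauge.

\begin{theorem}\label{t-main}
Suppose that $(B,\D)$ satisfies the OSC and that $\dim\omega<\dim_HK$. Then, for every gauge $\varphi$, either $\HH^\varphi(K)=0$ or $\HH^\varphi$ is not $\sigma$-finite on $K$.
\end{theorem}

\begin{corollary}\label{c-carpet}
A Bedford--McMullen carpet has an exact gauge if and only if it has uniform fibres.
\end{corollary}

The hypothesis on $\dim\omega$ cannot be omitted, as self-similar sets show. Other sets with no exact gauge are known, for instance the Liouville numbers \cite{EK}.

For the second part, put $p_j=z_j^\alpha b^{-\gamma}$. Let $\kappa$ be the variance of $\log z_j$ under the probability vector $(p_j)_{j\in J}$, and let
\begin{equation}\label{e-cstar}
c_*=\frac{\kappa\,(\alpha\log\alpha)^2}{2\log b}.
\end{equation}

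\begin{theorem}\label{t-const}
Let $K$ be a carpet with non-uniform fibres and let $\varphi_c$ be given by (\ref{e-Peres}). If $c>c_*$, then $\HH^{\varphi_c}(K)=0$. If $0<c\le c_*$, then $\HH^{\varphi_c}$ is not $\sigma$-finite on $K$.
\end{theorem}

This is the first case of a general criterion (Theorem \ref{t-osc}), in which $c_*$ corresponds to Kneser's constant $1/4$ for the equation $y''+cy/t^2=0$.

To prove Theorem \ref{t-main}, we run the mechanism of \cite{FG} in the opposite direction. We find an operation on one block of digits which \emph{halves} the density of a measure at all fine scales. It is effective because the measures $\mu_q$ are bounded on unit balls. Repeating it in infinitely many disjoint blocks drives the density to zero. The main point is that each operation may increase the density at intermediate scales, and this loss has to be bounded independently of the length of the block. We achieve this with a flow on the Hamming graph. The proof of Theorem \ref{t-const} starts from McMullen's approximate squares and from Peres's idea of perturbing McMullen's measure slowly along the sequence of digits. The new step there is the reduction of both bounds to the same Riccati inequality.

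In Section 2, we gather the tools needed later. Section 3 contains the proof of Theorem \ref{t-main}. In Section 4, we turn to carpets and prove Corollary \ref{c-carpet} and the oscillation criterion. In Section 5, we apply this criterion to a class of explicit gauges and obtain Theorem \ref{t-const}.

\section{Preliminaries}

For a gauge $\varphi$ and $E\subset\R^n$, recall that
$$\HH^\varphi(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\varphi(\diam U_i):\ E\subset\bigcup_iU_i,\ \diam U_i\le\delta\Big\}.$$
For $w\in\D^q$, let $[w]\subset\Sigma$ be the set of sequences beginning with $w$. If $\nu$ is a finite Borel measure on $\Sigma$, we define
$$M_r(\nu)=\sup_U\nu(\pi^{-1}U),\qquad M_r^q(\nu)=\sup_U\max_{w\in\D^q}\nu([w]\cap\pi^{-1}U),$$
where $U$ runs over the closed subsets of $\R^n$ of diameter at most $r$. A set of diameter $4r$ is covered by a bounded number of sets of diameter $r$. Hence
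\begin{equation}\label{e-doubling}
M_{4r}(\nu)\le C_nM_r(\nu),
\end{equation}
where $C_n$ depends only on $n$. The ratio $M_r(\nu)/\varphi(r)$ is the density which will play the role of the one in Theorem \ref{t-FG}.

\begin{lemma}\label{l-frost}
Let $\varphi$ be a gauge.
\begin{enumerate}[(a)]
\item If $\HH^\varphi(K)>0$, there are a probability measure $\nu$ on $\Sigma$ and a constant $C$ with $M_r(\nu)\le C\varphi(r)$ for all $r>0$.
\item If $M_r(\nu)=o(\varphi(r))$ as $r\to0$ for some finite measure $\nu\ne0$, then $\HH^\varphi$ is not $\sigma$-finite on $K$.
\item If $\HH^\varphi$ is $\sigma$-finite on $K$ and $0<s<\dim_HK$, then $\varphi(r)\le r^s$ for some arbitrarily small values of $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Frostman's lemma for general gauges \cite[Section 3.1]{BP}. The measure it provides on $K$ can be lifted to $\Sigma$, since $\pi$ is a continuous surjection between compact metric spaces.

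For (b), let $\HH^\varphi(E)<\infty$ and $\varepsilon>0$. Cover $E$ by closed sets $U_i$ with $\sum\varphi(\diam U_i)\le\HH^\varphi(E)+1$, so small that $\nu(\pi^{-1}U_i)\le\varepsilon\varphi(\diam U_i)$. Letting $\varepsilon\to0$ shows that $\pi^{-1}E$ is $\nu$-null. Countably many such sets $E$ cannot cover $K$.

If (c) failed, we would have $\HH^s\le\HH^\varphi$. Then $\HH^s$ would be $\sigma$-finite on $K$, contrary to $s<\dim_HK$.
\end{proof}

The next lemma expresses the translation-boundedness of the measures (\ref{e-mu}), as in \cite{FG}. It is our only use of the OSC.

\begin{lemma}\label{l-osc}
If the OSC holds, there is a constant $N_0$ such that, for every $q\ge1$ and every finite measure $\nu$ on $\Sigma$,
$$M_r^q(\nu)\le M_r(\nu)\le N_0M_r^q(\nu)\qquad\text{whenever }r\le\|B^q\|^{-1}.$$
\end{lemma}
\begin{proof}
The sets $O+\ell_w=B^qf_{w_1}\circ\dots\circ f_{w_q}(O)$, $w\in\D^q$, are disjoint. Comparing volumes, we find $N_0$, independent of $q$, such that $\mu_q$ gives mass at most $N_0$ to every set of diameter at most $1+\diam K$. Now let $\diam U\le\|B^q\|^{-1}$. If $\pi([w])=B^{-q}(K+\ell_w)$ meets $U$, then $\ell_w\in B^qU-K$. This happens for at most $N_0$ words $w$, which gives the second inequality. The first is trivial.
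\end{proof}

We will also use the ``blowing-up'' property of product spaces \cite{AGK}.

\begin{lemma}\label{l-blow}
Let $\varepsilon,\theta>0$ and let $q$ be large in terms of $\varepsilon$ and $\theta$. If $W\subset\D^q$ and $\card(W)\ge\theta N^q$, then all but at most $e^{-\varepsilon^2q}N^q$ words of $\D^q$ differ from some word of $W$ in at most $\varepsilon q$ places.
\end{lemma}
\begin{proof}
Let $h$ be the Hamming distance from a uniformly random word to $W$. By the bounded differences inequality \cite{McD}, each of the events $h-\mathbb Eh\ge t$ and $h-\mathbb Eh\le-t$ has probability at most $e^{-2t^2/q}$. Since $h=0$ with probability at least $\theta$, the second bound gives $\mathbb Eh=O(\sqrt q)$. The first one then gives the result.
\end{proof}

Finally, let $W$ be a continuous function on a half-line $[t_0,\infty)$. The equation $y''+Wy=0$ is \emph{oscillatory} if some non-trivial solution has arbitrarily large zeros. Otherwise it is \emph{non-oscillatory}, and it has an eventually positive solution. The following test is classical (see \cite[Chapter XI]{Ha}).

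\begin{lemma}\label{l-ric}
The equation $y''+Wy=0$ is non-oscillatory if and only if some locally Lipschitz function $g$ satisfies $g'+g^2+W\le0$ almost everywhere on a half-line.
\end{lemma}
\begin{proof}
If $y$ is a positive solution, take $g=y'/y$. Conversely, let $g$ be given, and let a solution $y$ vanish at two points of the half-line. Integrating by parts between these points, we get
$$0=\int(y'^2-Wy^2)\ge\int(y'^2+g'y^2+g^2y^2)=\int(y'-gy)^2 .$$
Thus $y'=gy$ there, and $y\equiv0$.
\end{proof}

\section{The Hausdorff measures of self-affine sets}

For $l\ge0$ and $A\subset\D^k$, we write
$$\Sigma(l,A)=\{x\in\Sigma:\ (x_{l+1},\dots,x_{l+k})\in A\}.$$
We first show that a measure adapted to an exact gauge would use, in suitable blocks, only an exponentially small proportion of all words.

\begin{lemma}\label{l-thin}
Let $\dim\omega<s_1<s_2$. Let $\nu$ be a probability measure on $\Sigma$ such that $M_r(\nu)\le Cr^{s_2}$ along a sequence of radii $r\to0$. Then there is $\eta\in(0,1)$ with the following property. For every $l\ge0$ and $\delta>0$, there are arbitrarily large integers $k$ and sets $A\subset\D^k$ with
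$$\card(A)\le N^{(1-\eta)k}\qquad\text{and}\qquad\nu(\Sigma(l,A))\ge1-\delta .$$
\end{lemma}
\begin{proof}
Since $\dim\omega<s_1$, there is a compact set $F\subset K$ with $\omega(F)>0$ such that, for all small $r$, every ball of radius $r$ centred in $F$ has $\omega$-measure at least $r^{s_1}$. A maximal $r$-separated subset of $F$ then shows that $F$ is covered by at most $(2/r)^{s_1}$ balls of radius $r$.

The norms $\|B^{-i}\|$ decay exponentially. We can therefore fix $C_1$ such that, for small $r$, the integer $q=\lceil C_1\log(1/r)\rceil$ satisfies
$$\diam(\D)\sum_{i>q}\|B^{-i}\|\le r .$$
Let $W$ be the set of $w\in\D^q$ for which $\pi([w])$ meets $F$. Then $\card(W)\ge\omega(F)N^q$. Let $W_\varepsilon$ be the set of words which differ from a word of $W$ in at most $\varepsilon q$ places.

If $x$ begins with a word of $W_\varepsilon$, then $\pi(x)$ is within distance $r$ of $F+t$, where $t=\sum_{i\le q}B^{-i}(d_i-d_i')$ with $d_i,d_i'\in\D$, and at most $\varepsilon q$ terms of this sum are non-zero. The number of such vectors $t$ is at most
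$$\sum_{j\le\varepsilon q}\binom qjN^{2j}\le e^{h(\varepsilon)q},\qquad\text{where }h(\varepsilon)\to0\text{ as }\varepsilon\to0 .$$
Thus $\pi(x)$ lies in one of at most $(2/r)^{s_1}e^{h(\varepsilon)q}$ balls of radius $2r$. By (\ref{e-doubling}), along the given sequence of radii,
$$\nu(\Sigma(0,W_\varepsilon))=O\big(r^{\,s_2-s_1-C_1h(\varepsilon)}\big).$$
Fix $\varepsilon\in(0,1/2)$ so small that the exponent is positive, and put $\eta=\varepsilon^2/(2\log N)$. By Lemma \ref{l-blow}, the complement of $W_\varepsilon$ in $\D^q$ has at most $N^{(1-2\eta)q}$ elements when $r$ is small.

Let $k=q-l$, and let $A$ be the set of words formed by the last $k$ digits of the words in this complement. For small $r$ in the sequence, we have $\card(A)\le N^{(1-2\eta)q}\le N^{(1-\eta)k}$ and $\nu(\Sigma(l,A))\ge1-\nu(\Sigma(0,W_\varepsilon))\ge1-\delta$.
\end{proof}

Call two words of $\D^k$ \emph{neighbours} if they differ in exactly one place. Each word has $\Delta=k(N-1)$ neighbours. The next lemma spreads out a small set of words without favouring any particular change of digit. Its proof combines the edge-isoperimetric inequality for the Hamming graph \cite{Li} with the usual passage from isoperimetry to flows.

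\begin{lemma}\label{l-flow}
Let $0<\eta<1$ and let $A\subset\D^k$ with $\card(A)\le N^{(1-\eta)k}$. There are numbers $Q(u,v)\ge0$, for $u\in A$ and $v\in\D^k$, such that
\begin{enumerate}[(i)]
\item $\sum_vQ(u,v)=1$ for every $u\in A$;
\item $Q(u,v)\le1/(2\Delta)$ if $v$ is a neighbour of $u$, and $Q(u,v)=0$ if $v$ is neither $u$ nor a neighbour of $u$;
\item $\sum_{u\in A}Q(u,v)\le1-\eta/2$ for every $v\in\D^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E\subset A$ be non-empty and let $X$ be uniformly distributed on $E$. For $u\in E$, let $c_i(u)\in[1,N]$ be the number of words of $E$ which agree with $u$ outside the $i$-th place. Writing $H$ for Shannon entropy, the chain rule gives
$$\sum_i\mathbb E\log c_i(X)=\sum_iH(X_i\mid X_j,\ j\ne i)\le H(X)=\log\card(E).$$
By concavity, $\log_Nc\ge(c-1)/(N-1)$ for $1\le c\le N$. Hence
$$\mathbb E\sum_i(c_i(X)-1)\le(N-1)\log_N\card(E)\le(1-\eta)\Delta .$$
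The left-hand side is the mean number of neighbours of $X$ in $E$. So the number $\partial E$ of pairs of neighbours $(u,v)$ with $u\in E$ and $v\notin E$ satisfies
\begin{equation}\label{e-iso}
\partial E\ge\eta\Delta\card(E).
\end{equation}

Form a network as follows. Join a source to each $u\in A$ by an arc of capacity $\eta\Delta$. Join each $u\in A$ to each of its neighbours by an arc of capacity $1$. Let the words outside $A$ be sinks. A cut is determined by the set $E\subset A$ lying on the side of the source. By (\ref{e-iso}), its capacity is
$$\eta\Delta\card(A\setminus E)+\partial E\ge\eta\Delta\card(A).$$
By the max-flow min-cut theorem, some flow saturates all the arcs leaving the source. We thus obtain numbers $F(u,v)\in[0,1]$, for $u\in A$, which vanish unless $u$ and $v$ are neighbours, with
$$\sum_vF(u,v)-\sum_{v\in A}F(v,u)=\eta\Delta\qquad(u\in A).$$
Put $Q(u,v)=F(u,v)/(2\Delta)$ for $v\ne u$, and $Q(u,u)=1-\sum_vF(u,v)/(2\Delta)$. Then (i) and (ii) hold. The sum in (iii) equals $1-\eta/2$ if $v\in A$, and it is at most $1/2$ if $v\notin A$.
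\end{proof}

Let $P$ be a stochastic matrix indexed by $A\times\D^k$, and let $\nu$ be carried by $\Sigma(l,A)$. We denote by $P_l\nu$ the measure obtained from $\nu$ by replacing the word $u$ in the places $l+1,\dots,l+k$ by $v$ with probability $P(u,v)$, all other digits being kept. This operation preserves the total mass.

\begin{proposition}\label{p-dilute}
Assume the OSC and let $0<\eta<1$. There are constants $C_0$ and $k_0$ with the following property. If $k\ge k_0$ and $A\subset\D^k$ satisfies $\card(A)\le N^{(1-\eta)k}$, there is a stochastic matrix $P$ such that, for every $l\ge0$ and every finite measure $\nu$ carried by $\Sigma(l,A)$,
\begin{align}
M_r(P_l\nu)&\le C_0M_r(\nu)&&\text{for all }r>0,\label{e-loss}\\
M_r(P_l\nu)&\le\tfrac12M_r(\nu)&&\text{for }r\le\|B^{l+k}\|^{-1}.\label{e-gain}
\end{align}
\end{proposition}
\begin{proof}
Choose an integer $R$ with $N_0(1-\eta/4)^R\le1/2$, where $N_0$ is given by Lemma \ref{l-osc}. Let $A_0=A$, and let $A_{j+1}$ consist of the words of $A_j$ and their neighbours. If $k_0$ is large enough, then
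$$\card(A_j)\le(1+\Delta)^R\card(A)\le N^{(1-\eta/2)k}\qquad(j\le R).$$
Apply Lemma \ref{l-flow} to each of $A_0,\dots,A_{R-1}$, with $\eta/2$ in place of $\eta$. Let $P$ be the product of the resulting $R$ matrices, in this order.

Consider one step. Let $Q$ be the matrix associated with $A_j$, let $\nu$ be carried by $\Sigma(l,A_j)$, and let $\diam U\le r$. Replacing the digit $d$ in the place $l+i$ by $d'$ translates $\pi(x)$ by $B^{-l-i}(d'-d)$. By (ii),
\begin{align*}
Q_l\nu(\pi^{-1}U)&\le\nu(\pi^{-1}U)+\frac1{2\Delta}\sum_{i=1}^k\sum_{d\ne d'}\nu\big(\pi^{-1}(U-B^{-l-i}(d'-d))\big)\\
&\le\Big(1+\frac N2\Big)M_r(\nu)\le NM_r(\nu).
\end{align*}
After $R$ steps, we obtain (\ref{e-loss}) with $C_0=N^R$.

Next, let $w\in\D^l$ and $v\in\D^k$, and put $t_{u,v}=\sum_{i=1}^kB^{-l-i}(v_i-u_i)$. By (iii),
\begin{align*}
Q_l\nu([wv]\cap\pi^{-1}U)&=\sum_{u\in A_j}Q(u,v)\,\nu\big([wu]\cap\pi^{-1}(U-t_{u,v})\big)\\
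&\le(1-\eta/4)M_r^{l+k}(\nu).
\end{align*}
After $R$ steps, this gives $M_r^{l+k}(P_l\nu)\le(1-\eta/4)^RM_r^{l+k}(\nu)$ for the original measure $\nu$. Now (\ref{e-gain}) follows from Lemma \ref{l-osc} and the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $\varphi$ is exact for $K$. Choose $s_1,s_2$ with $\dim\omega<s_1<s_2<\dim_HK$. By Lemma \ref{l-frost}(a), there is a probability measure $\nu$ with $M_r(\nu)\le C\varphi(r)$. By Lemma \ref{l-frost}(c), it satisfies the hypothesis of Lemma \ref{l-thin}. Let $\eta$ be given by that lemma, and let $C_0,k_0$ be given by Proposition \ref{p-dilute}.

Starting from $l_1=0$, we choose integers $l_j$, $k_j\ge k_0$ and sets $A_j\subset\D^{k_j}$ inductively. Given $l_j$, Lemma \ref{l-thin} provides $k_j$ and $A_j$ with
$$\card(A_j)\le N^{(1-\eta)k_j},\qquad\nu(\Sigma(l_j,A_j))\ge1-2^{-j-1}.$$
We take $k_j$ so large that the numbers $\rho_j=\|B^{l_j+k_j}\|^{-1}$ satisfy $\rho_j\le\rho_{j-1}/2$ for $j\ge2$. We then choose $l_{j+1}\ge l_j+k_j$ so large that
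\begin{equation}\label{e-tail}
\diam(\D)\sum_{i>l_{j+1}}\|B^{-i}\|\le\rho_j .
\end{equation}

Let $\nu_0$ be the restriction of $\nu$ to $\bigcap_j\Sigma(l_j,A_j)$. Its mass is at least $1/2$. For each $j$, replace the word in the places $l_j+1,\dots,l_j+k_j$ using the matrix which Proposition \ref{p-dilute} associates with $A_j$. The random choices in different blocks are made independently. Let $\nu_j$ be the measure obtained after the first $j$ replacements, and let $\nu_\infty$ be the measure obtained after all of them. The blocks are disjoint, so $\nu_{j-1}$ is still carried by $\Sigma(l_j,A_j)$ and the proposition applies at every stage.

Let $\rho_{j+1}<r\le\rho_j$. Using (\ref{e-gain}) at the first $j$ stages and (\ref{e-loss}) at the next one, we get
$$M_r(\nu_{j+1})\le C_02^{-j}M_r(\nu_0).$$
The later stages only change digits in places beyond $l_{j+2}$. By (\ref{e-tail}), together they move $\pi(x)$ by at most $\rho_{j+1}<r$. Therefore, by (\ref{e-doubling}),
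$$M_r(\nu_\infty)\le M_{3r}(\nu_{j+1})\le C_nC_0C\,2^{-j}\varphi(r).$$
Thus $M_r(\nu_\infty)=o(\varphi(r))$, while $\nu_\infty$ has mass at least $1/2$. This contradicts Lemma \ref{l-frost}(b).
\end{proof}

Theorem \ref{t-main} also applies to the higher-dimensional analogues of carpets. Kenyon and Peres \cite{KP} showed that such a sponge has a unique ergodic measure of full dimension, which is an explicit Bernoulli measure. Unless its weights are all equal, the sponge has no exact gauge.

\section{The Hausdorff measures of carpets}

From now on, $K$ is a carpet with non-uniform fibres, so that $\kappa>0$. For $x\in\Sigma$, let $j_i\in J$ be the row of the digit $x_i$. Given $k\ge1$, we always write $l=\lfloor\alpha k\rfloor$. The \emph{approximate square} $R_k(x)\subset\Sigma$ consists of the sequences having the same first $l$ digits and the same first $k$ rows as $x$.

The map $\pi$ sends distinct approximate squares of level $k$ into distinct cells of the grid with sides $a^{-l}$ and $b^{-k}$, and $b^{-k}\le a^{-l}<ab^{-k}$. Hence $\diam\pi(R_k(x))\le2ab^{-k}$, and a set of diameter at most $b^{-k}$ meets at most nine of these images.

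\begin{proof}[Proof of Corollary \ref{c-carpet}]
If the fibres are uniform, $r^\gamma$ is exact by \cite{Mc}. Otherwise, put $q_j=z_j/N$. The equally weighted Bernoulli measure of $R_k(x)$ is $\prod_{i\le k}q_{j_i}\prod_{i\le l}z_{j_i}^{-1}$. By the strong law of large numbers,
$$\dim\omega\le\frac1{\log b}\sum_jq_j(\alpha\log z_j-\log q_j)=\gamma-\frac1{\log b}\sum_jq_j\log\frac{q_j}{p_j}.$$
Since the $z_j$ are not all equal and $\alpha<1$, we have $(q_j)\ne(p_j)$. The last sum is therefore positive. The OSC holds with the open unit square, so Theorem \ref{t-main} applies.
\end{proof}

Let $V$ be a $C^1$ function on a half-line such that, for some $C>0$,
\begin{equation}\label{e-V}
C^{-1}t^{-2}\le V(t)\le Ct^{-2},\qquad|V'(t)|\le Ct^{-3}.
\end{equation}
For small $r>0$, define
$$\psi_V(r)=r^\gamma\exp\big(-|\log r|\,V(\log|\log r|)\big).$$
By (\ref{e-V}), this is a gauge, and $\psi_V(2r)=O(\psi_V(r))$.

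\begin{theorem}\label{t-osc}
Let $V$ satisfy (\ref{e-V}), and put $W_\pm(t)=(V(t)\pm t^{-5/2})/(4c_*)$.
\begin{enumerate}[(a)]
\item If $y''+W_+y=0$ is non-oscillatory, then $\HH^{\psi_V}$ is not $\sigma$-finite on $K$.
\item If $y''+W_-y=0$ is oscillatory, then $\HH^{\psi_V}(K)=0$.
\end{enumerate}
\end{theorem}

Some notation is common to both parts. Put $\tau=-\log\alpha$ and $t(k)=\log(k\log b)$. Then
\begin{equation}\label{e-psi}
\psi_V(b^{-k})=b^{-\gamma k}\exp\big(-kV(t(k))\log b\big).
\end{equation}
Let $\xi_j=\log z_j-\sum_ip_i\log z_i$ and $S_k=\xi_{j_1}+\dots+\xi_{j_k}$. There are $\prod_{i\le l}z_{j_i}$ approximate squares of level $k$ with the rows $j_1,\dots,j_k$. Since $p_j=z_j^\alpha b^{-\gamma}$ and $|l-\alpha k|<1$,
\begin{equation}\label{e-count}
b^{-\gamma k}\prod_{i\le l}z_{j_i}=p_{j_1}\cdots p_{j_k}\exp\big(S_l-\alpha S_k+O(1)\big).
\end{equation}
Define
$$\Lambda(\lambda)=\log\sum_jp_je^{\lambda\xi_j},\qquad I(u)=\sup_\lambda(\lambda u-\Lambda(\lambda)).$$
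We have $\Lambda(0)=\Lambda'(0)=0$, $\Lambda''(0)=\kappa$ and $\Lambda(\lambda)=O(\lambda^2)$ on $\R$. Hence, for some $c_0>0$,
\begin{equation}\label{e-I}
I(u)\ge c_0u^2\quad(u\in\R),\qquad I(u)=\frac{u^2}{2\kappa}+O(|u|^3)\quad(u\to0).
\end{equation}
Finally, if two functions are related by $X=2\alpha\tau\kappa\,g$, then (\ref{e-cstar}) gives
\begin{equation}\label{e-scale}
\alpha\tau X'+\frac{X^2}{2\kappa}=4c_*(g'+g^2)\log b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-osc}(a)]
Let $y$ be an eventually positive solution. It is eventually strictly concave, hence increasing. The function $g=y'/y$ is thus eventually positive, and $g'=-g^2-W_+$. In particular $(1/g)'\ge1$, so $g=O(t^{-1})$. Using the equation and (\ref{e-V}), we see that $X=2\alpha\tau\kappa g$ satisfies
\begin{equation}\label{e-X}
X=O(t^{-1}),\qquad X'=O(t^{-2}),\qquad X''=O(t^{-3}).
\end{equation}

For large $i$, put $u_i=X(t(i))+X'(t(i))$ and define $\lambda_i$ by $\Lambda'(\lambda_i)=u_i$. This is possible because $u_i\to0$, and it gives $\lambda_i\to0$. For the remaining $i$, put $u_i=\lambda_i=0$. Let $\nu$ be the product measure on $\Sigma$ under which the $i$-th digit lies in the row $j$ with probability $p_je^{\lambda_i\xi_j-\Lambda(\lambda_i)}$, and is uniformly distributed within that row. By (\ref{e-count}),
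\begin{equation}\label{e-nu}
\log\big(b^{\gamma k}\nu(R_k(x))\big)=\sum_{i\le k}\big(\lambda_i\xi_{j_i}-\Lambda(\lambda_i)\big)+\alpha S_k-S_l+O(1).
\end{equation}
The three sums on the right have independent, uniformly bounded terms. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely they differ from their means by $O(k^{2/3})$.

We compute these means, writing $t=t(k)$. The mean of $\xi_{j_i}$ is $u_i$, which is the derivative of $s\mapsto sX(t(s))$ at $s=i$. Comparing the sum with an integral gives $\mathbb ES_k=kX(t)+O(\log k)$. By (\ref{e-X}),
\begin{align*}
\mathbb E(\alpha S_k-S_l)&=\alpha k\big(X(t)-X(t-\tau)\big)+O(\log k)\\
&=k\big(\alpha\tau X'(t)+O(t^{-3})\big).
\end{align*}
The $i$-th term of the first sum in (\ref{e-nu}) has mean $I(u_i)$. For $\sqrt k\le i\le k$, it follows from (\ref{e-I}) and (\ref{e-X}) that
$$I(u_i)=\frac{X(t)^2}{2\kappa}+O\Big(t^{-3}\Big(1+\log\frac ki\Big)\Big).$$
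Since $\sum_{i\le k}\log(k/i)\le k$, the first sum has mean $k\big(X(t)^2/(2\kappa)+O(t^{-3})\big)$.

Combining these estimates with (\ref{e-scale}), we obtain, for $\nu$-almost every $x$,
$$\log\big(b^{\gamma k}\nu(R_k(x))\big)=-k\log b\,\big(V(t)+t^{-5/2}+O(t^{-3})\big).$$
By (\ref{e-psi}), it follows that $\nu(R_k(x))\le\psi_V(b^{-k})/k$ for all large $k$. There is therefore a set of positive $\nu$-measure on which this holds for all $k$ beyond a common bound. The restriction $\nu'$ of $\nu$ to this set satisfies $M_{b^{-k}}(\nu')\le9\psi_V(b^{-k})/k$ for large $k$. Hence $M_r(\nu')=o(\psi_V(r))$, and Lemma \ref{l-frost}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-osc}(b)]
Let $k_i=\lfloor\alpha^{-i}\rfloor$ and $t_i=i\tau+\log\log b$. Then $t(k_i)=t_i+O(1/k_i)$ and $\lfloor\alpha k_i\rfloor=k_{i-1}+O(1)$. For a sequence of rows, put $X_i=S_{k_i}/k_i$. These numbers are uniformly bounded. For large $i$, let $E_i$ be the set of words $(j_1,\dots,j_{k_i})$ for which
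\begin{equation}\label{e-good}
\alpha(X_{i-1}-X_i)\le I(X_i)+V(t_i)\log b-i^{-3}.
\end{equation}

Let $T_i$ be the sum of $\psi_V(\diam\pi(R))$ over the approximate squares $R$ of level $k_i$ whose rows belong to $E_i$. By (\ref{e-psi}), (\ref{e-count}) and (\ref{e-good}),
\begin{align*}
T_i&\le C\sum_{E_i}p_{j_1}\cdots p_{j_{k_i}}\exp\Big(k_i\big(\alpha(X_{i-1}-X_i)-V(t_i)\log b\big)\Big)\\
&\le Ce^{-k_i/i^3}\sum_{E_i}p_{j_1}\cdots p_{j_{k_i}}e^{k_iI(X_i)}.
\end{align*}
The variable $X_i$ takes at most $(k_i+1)^b$ values. By Chernoff's bound, the words giving a value $u$ have total weight at most $e^{-k_iI(u)}$. Thus $T_i\le C(k_i+1)^be^{-k_i/i^3}$, and $\sum_iT_i<\infty$. It follows that the sequences satisfying (\ref{e-good}) for infinitely many $i$ are mapped by $\pi$ onto an $\HH^{\psi_V}$-null set. It remains to show that every sequence has this property.

Suppose that some sequence violates (\ref{e-good}) for all large $i$, and put $\delta_i=X_{i-1}-X_i$. By (\ref{e-V}) and (\ref{e-I}), we have $\alpha\delta_i>c_0X_i^2$ for large $i$. So $(X_i)$ is eventually strictly decreasing and $\sum X_i^2<\infty$. Consequently $X_i$ is eventually positive and tends to $0$. From $X_{i-1}\ge X_i(1+c_0X_i)$ we get
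$$\frac1{X_i}-\frac1{X_{i-1}}\ge\frac{c_0}{1+c_0X_i},$$
and hence $X_i=O(1/i)$. By (\ref{e-I}), we now have
\begin{equation}\label{e-disc}
\alpha\delta_i\ge Y_i-O(i^{-3}),\qquad\text{where }Y_i=\frac{X_i^2}{2\kappa}+V(t_i)\log b=O(i^{-2}).
\end{equation}

Let $X(t)$ be the piecewise linear function with $X(t_i)=X_i$. For $t_{i-1}<t<t_i$, we have
$$\tau X'(t)=-\delta_i,\qquad\frac{X(t)^2}{2\kappa}\le\frac{X_i^2}{2\kappa}+\frac{C\delta_i}i,\qquad V(t)=V(t_i)+O(i^{-3}).$$
Multiplying (\ref{e-disc}) by $1-C/(\alpha i)$ gives $(\alpha-C/i)\delta_i\ge Y_i-O(i^{-3})$. Therefore
$$\alpha\tau X'(t)+\frac{X(t)^2}{2\kappa}\le-\Big(\alpha-\frac Ci\Big)\delta_i+\frac{X_i^2}{2\kappa}\le-V(t)\log b+O(t^{-3}).$$
By (\ref{e-scale}), the function $g=X/(2\alpha\tau\kappa)$ satisfies $g'+g^2+W_-\le0$ for almost every large $t$. By Lemma \ref{l-ric}, the equation $y''+W_-y=0$ is non-oscillatory, contrary to the hypothesis.
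\end{proof}

\section{The Hausdorff measures for a class of logarithmic gauges}

We finish by applying Theorem \ref{t-osc} to the classical scale of Riemann--Weber equations (see \cite{Hi}). Put $L_0(t)=t$, $L_{j+1}=\log L_j$ and $\Pi_j=L_0L_1\cdots L_j$. For an integer $h\ge0$ and $c>0$, let
$$V_{h,c}=c_*\sum_{j=0}^{h-1}\frac1{\Pi_j^2}+\frac c{\Pi_h^2}.$$
These functions satisfy (\ref{e-V}) for large $t$. The gauge associated with $V_{0,c}$ is $\varphi_c$, so Theorem \ref{t-const} is the case $h=0$ of the following result.

\begin{proposition}\label{p-logs}
Let $K$ be a carpet with non-uniform fibres and let $\psi=\psi_{V_{h,c}}$. If $c>c_*$, then $\HH^\psi(K)=0$. If $c\le c_*$, then $\HH^\psi$ is not $\sigma$-finite on $K$.
\end{proposition}
\begin{proof}
We have $L_{j+1}'=1/\Pi_j$. The function $g=\frac12\sum_{j\le h}1/\Pi_j$ is the logarithmic derivative of $\Pi_h^{1/2}$, and a direct computation gives $g'+g^2=-\frac14\sum_{j\le h}\Pi_j^{-2}$. Thus the equation
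\begin{equation}\label{e-RW}
y''+\frac{V_{h,c}}{4c_*}\,y=0
\end{equation}
has the positive solution $\Pi_h^{1/2}$ when $c=c_*$. When $c>c_*$, it has the oscillating solution $\Pi_h^{1/2}\sin(\theta L_{h+1})$, where $4\theta^2=c/c_*-1$.

If $c\le c_*$, then $V_{h,c}+t^{-5/2}\le V_{h+1,c_*}$ for large $t$. By Lemma \ref{l-ric} and (\ref{e-RW}) with $h+1$ in place of $h$, the equation $y''+W_+y=0$ is non-oscillatory. If $c>c_*$, choose $c'\in(c_*,c)$. Then $V_{h,c}-t^{-5/2}\ge V_{h,c'}$ for large $t$, so $y''+W_-y=0$ is oscillatory, again by Lemma \ref{l-ric}. In both cases, Theorem \ref{t-osc} gives the conclusion.
\end{proof}

\begin{example}
{\rm Let $a=3$, $b=2$ and $\D=\{(0,0),(1,1),(2,0)\}$. Here $z_0=2$, $z_1=1$ and $\alpha=\log_32$. We have $\gamma=\log_2(1+2^\alpha)\approx1.3497$, whereas $\dim\omega<1.339$. This carpet therefore has no exact gauge. Moreover, $\kappa=2^\alpha(1+2^\alpha)^{-2}(\log2)^2$, so that $\HH^{\varphi_c}(K)=0$ precisely when
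$$c>c_*=\frac{2^\alpha(\alpha\log\alpha)^2\log2}{2(1+2^\alpha)^2}\approx0.00698 .$$}
\end{example}

\end{document}
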